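\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\vf}{\mathsf{VF}}
\newcommand{\G}{\mathsf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bd}{\partial F}

\title{A short proof of the equivariant McCool--Whitehead theorem for subgroups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The group $\Out(F_n)$ acts on pairs made up of a homomorphism from a finite group to $\Out(F_n)$ and a tuple of conjugacy classes of finitely generated subgroups of $F_n$. Bestvina, Feighn and Handel proved that the orbit problem for this action is decidable, and that stabilizers have computable finite presentations and are of type $\vf$.

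We give a short, self-contained proof. Instead of minimizing the volume of Stallings graphs, we bound their multiplicity over each edge of a marked graph. The resulting subcomplex of the spine of Outer space is contracted by a direct surgery.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Fix a free group $F$ of finite rank $n$ and a finite group $\G$. Write $X$ for the set of pairs $x=(\alpha,\vec K)$, where $\alpha:\G\to\Out(F)$ is a homomorphism and $\vec K=(K_1,\dots,K_N)$ is a tuple of conjugacy classes of finitely generated subgroups of $F$. The group $\Out(F)$ acts on $X$ by $\theta x=(\theta\alpha\theta^{-1},\theta(\vec K))$. The stabilizer $H_x$ of $x$ consists of the outer automorphisms that centralize $\alpha(\G)$ and fix every $K_i$. We reprove the main theorem of Bestvina, Feighn and Handel.

\begin{theorem}[{\cite[Theorem~1.2]{BFH}}]\label{t:main}
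Let $x=(\alpha,\vec K)$ and $(\alpha',\vec K')$ be given elements of $X$.
\begin{enumerate}
\item One can decide algorithmically whether some $\theta\in\Out(F)$ satisfies $\theta(\vec K)=\vec K'$ and $\theta^{-1}\alpha(s)\theta=\alpha'(s)$ for all $s\in\G$, and compute such a $\theta$ when there is one.
\item One can compute a finite presentation of $H_x$.
\item $H_x$ is of type $\vf$: it has a finite index subgroup with a finite classifying space.
\end{enumerate}
\end{theorem}

The condition in (1) says that $\theta$ takes $(\alpha',\vec K)$ to $(\alpha,\vec K')$, so (1) is the orbit problem for $X$.

For trivial $\G$ and conjugacy classes of elements, the three statements go back to Whitehead \cite{Wh}, McCool \cite{Mc} and Culler--Vogtmann \cite{CV} respectively. For trivial $\G$ and subgroups, Gersten \cite{Ge} announced (1) and (2), and Kalajd\v{z}ievski \cite{Ka} proved them. Krsti\'c and Vogtmann \cite{KV} proved (3) for empty $\vec K$, and Krsti\'c, Lustig and Vogtmann \cite{KLV} proved (1) for conjugacy classes of elements. Theorem~\ref{t:main} is an ingredient in the recent proof by Andrew, Guerch, Horbez and Wade \cite{AGHW} that the centralizer of any element of $\Out(F)$ is of type $\vf$.

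The proof in \cite{BFH} is the only one we know of for the full statement. It shows that the stars of those reduced marked $\G$-graphs over which the Stallings graphs have least volume form a contractible complex. To do so it reruns the arguments of \cite{Vo} and \cite{KV} with a new norm, and proves new inequalities for equivariant ideal edges by case analysis.

We use a different complex. The \emph{weight} of an edge $e$ of a marked graph is the number of edges lying over $e$ in the Stallings graph of $\alpha(s)K_i$, summed over all $s\in\G$ and all $i$. Let $L_m(x)$ be the subcomplex of the spine of Outer space spanned by the marked graphs that are fixed by $\alpha(\G)$ and in which every edge has weight at most $m$.

\begin{theorem}\label{t:contractible}
Suppose that some marked graph, not necessarily fixed by $\alpha(\G)$, has all its edges of weight at most $m$. Then $L_m(x)$ is nonempty and contractible.
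\end{theorem}

The advantage of bounding each edge separately is that an edge can be traded for any number of edges of no greater weight. We never compare volumes, so the sizes of $\G$-orbits play no role. To prove Theorem~\ref{t:contractible} we regard edges as clopen subsets of $\bd$. We find one vertex of $L_m(x)$ whose edges cannot be divided into two parts of smaller weight, and show that surgery towards it, performed on the correct side, does not raise weights. We do not use peak reduction, the realization theorem for finite subgroups of $\Out(F)$, or even the connectivity of Outer space.

Most of the tools are borrowed. The surgery is a version for clopen sets of Hatcher's surgery on sphere systems \cite{Ha}, which Hensel, Osajda and Przytycki \cite{HOP} applied to fixed sets of finite groups. The poset maps that implement it follow \cite[Section~10]{Vo}. Thin cuts come from Dicks and Dunwoody \cite{DD}. Our construction of a nested set of them follows an argument of Dunwoody based on Bergman's norm \cite{Be}, as in Bowditch \cite{Bo}, with the norm built from the crossing numbers of Dunwoody and Kr\"on \cite{DK}. Within the star of a rose, the weight is the hypergraph cut function of \cite{RVW}, and its submodularity is also used in \cite{BFH}. The passage from contractibility to algorithms follows \cite[Section~4]{BFH}. What we believe to be new is the complex $L_m(x)$ and the observation that surgery can be kept inside it (Lemmas~\ref{l:surgery} and~\ref{l:light}).

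\section{Background}\label{s:background}

If $n\le1$ then $\Out(F)$ is finite and Theorem~\ref{t:main} is trivial, so we assume throughout that $n\ge2$.

A \emph{marked graph} is a finite connected graph with all valences at least $3$, together with an identification of its fundamental group with $F$ up to conjugation. Separating edges are allowed. Passing to the universal cover, it is the same as a free cocompact action of $F$ on a simplicial tree $T$ with all valences at least $3$, taken up to equivariant isomorphism. Marked graphs are partially ordered by collapsing forests, and the \emph{spine} \cite{CV} is the geometric realization of this poset. The group $\Out(F)$ acts on the left by changing the marking. There are only finitely many underlying graphs, so the spine is locally finite and has finitely many orbits of vertices. The elements taking one vertex to another are those induced by isomorphisms of the underlying graphs. In particular vertex stabilizers are finite.

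For a finitely generated subgroup $K<F$, let $T_K\subset T$ be its minimal subtree, taken to be empty if $K$ is trivial. The \emph{Stallings graph} of $K$ is the finite graph $K\backslash T_K$ with its immersion into $F\backslash T$. It is computed by folding, and it determines and is determined by the conjugacy class of $K$ \cite{St}.

As usual, automorphisms are given by their values on a basis and subgroups by generators. By inspecting finite graphs, folding, and testing whether automorphisms are inner, we can:
\begin{itemize}
\item[(a)] enumerate the vertices of the spine, and list the neighbors of each;
\item[(b)] list the finitely many $\theta$ with $\theta\tau=\tau'$, for given vertices $\tau,\tau'$;
\item[(c)] decide whether $\theta x=x'$, for given $\theta,x,x'$;
\item[(d)] compute weights, and decide whether a given vertex lies in $L_m(x)$.
\end{itemize}

We quote four classical facts.
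\begin{itemize}
\item[(F1)] $\Out(F)$ has a torsion-free subgroup of finite index \cite{BT}.
\item[(F2)] Order-preserving maps $f,h$ between two posets with $h\le f$ induce homotopic maps of geometric realizations \cite[1.3]{Qu}.
\item[(F3)] Let a group $H$ act by homeomorphisms on a path-connected, simply connected space, and let $U$ be a path-connected open set whose translates cover the space. Then $H$ is presented by the generators $S=\{h\in H: hU\cap U\neq\emptyset\}$ and all relations $h_1h_2=h_3$ with $h_i\in S$ that hold in $H$. This is Macbeath's theorem; see \cite[Theorem~I.8.10]{BH}.
\item[(F4)] Let $\Sigma$ be a nonempty collection of nonempty proper subsets of a set, closed under complement. Suppose that for all $A,B\in\Sigma$, one of $A,A^c$ is contained in one of $B,B^c$, and only finitely many $C\in\Sigma$ satisfy $A\subset C\subset B$. Then $\Sigma$, with inclusion and complementation, is isomorphic to the poset of half-trees of a canonically determined simplicial tree \cite[Section~2]{Du}.
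\end{itemize}
Here the \emph{half-trees} of an edge are the two components of the complement of its midpoint. Deleting pairs $A,A^c$ from $\Sigma$ collapses the corresponding edges.

\section{Reduction to Contractibility}\label{s:reduction}

In this section we deduce Theorem~\ref{t:main} from Theorem~\ref{t:contractible}. The definitions give $\theta L_m(x)=L_m(\theta x)$, so $H_x$ acts on $L_m(x)$.

\begin{lemma}\label{l:cocompact}
$L_m(x)$ has finitely many $H_x$-orbits of vertices.
\end{lemma}

\begin{proof}
Fix a vertex $\tau$ of the spine. If $\tau\in L_m(y)$, then the homomorphism in $y$ takes values in the finite stabilizer of $\tau$, and each subgroup in $y$ has a Stallings graph with at most $m$ edges over each edge of $\tau$. So the orbit of $x$ contains only finitely many such $y$, say $\theta_1x,\dots,\theta_kx$. If $\theta^{-1}\tau\in L_m(x)$, then $\theta x=\theta_jx$ for some $j$, and hence $\theta^{-1}\tau\in H_x\theta_j^{-1}\tau$. Thus each of the finitely many $\Out(F)$-orbits of vertices meets $L_m(x)$ in finitely many $H_x$-orbits.
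\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Theorem~\ref{t:contractible}]
Given $x,x'\in X$, choose $m$ bounding the weights of the edges of the standard rose for both $x$ and $x'$. Then $L_m(x)$ and $L_m(x')$ are nonempty and contractible.

By (F1), $H_x$ has a torsion-free subgroup of finite index. It acts freely on $L_m(x)$, and cocompactly by Lemma~\ref{l:cocompact} and local finiteness. This proves (3).

Find a vertex of $L_m(x)$ by enumeration, and let $R$ consist of that vertex. As long as some vertex of $L_m(x)$ adjacent to $R$ is outside $H_xR$, add one such vertex to $R$. This is effective by (a)--(d), and it stops by Lemma~\ref{l:cocompact}. The final set $R$ spans a connected subcomplex. The set $H_xR$ is closed under adjacency in the connected complex $L_m(x)$, so it contains every vertex.

For (2), apply (F3) to the union $U$ of the open stars in $L_m(x)$ of the vertices in $R$. The set $S$ consists of the elements of $H_x$ that take some vertex of $R$ to a vertex in or adjacent to $R$. It is finite and computable, and so is the set of relations.

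For (1), find a vertex $\tau'$ of $L_m(x')$. If $\theta x=x'$, then $\theta^{-1}\tau'=h\tau$ for some $h\in H_x$ and $\tau\in R$, and $\theta h$ takes $x$ to $x'$ and $\tau$ to $\tau'$. So it is enough to test the finitely many elements that take a vertex of $R$ to $\tau'$.
\end{proof}

\section{Cuts}\label{s:cuts}

We now describe $L_m(x)$ in terms of the Cantor set $\bd$ of infinite reduced words in a fixed basis. Give $\bd$ the metric $2^{-k}$, where $k$ is the length of the longest common prefix. The group $\Aut(F)$ acts on $\bd$ by homeomorphisms. We identify $F$ with the group of inner automorphisms, which acts by left multiplication.

\subsection{Crossing}

A \emph{cut} is a nonempty proper clopen set $A\subset\bd$, and its \emph{sides} are $A$ and $A^c$. A clopen set $A$ \emph{splits} a set $\Lambda$ if $\Lambda$ meets both $A$ and $A^c$. The \emph{corners} of $A$ and $B$ are the four intersections of a side of $A$ with a side of $B$. Two cuts \emph{cross} if all four corners are nonempty, that is, if one splits both sides of the other. Otherwise they are \emph{nested}, and a side of one lies in a side of the other. A set of cuts is nested if its members are pairwise nested.

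\begin{lemma}\label{l:corners}
Let $A$ and $B$ be clopen sets.
\begin{enumerate}
\item For any $\Lambda\subset\bd$, no more of $A\cap B$, $A\cup B$ split $\Lambda$ than of $A$, $B$.
\item If $A$ and $B$ cross, then for any cut $C$, no more of $A\cap B$, $A\cup B$ cross $C$ than of $A$, $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set lying in a side of $A$ or of $B$ lies in $A\cup B$ or in $(A\cap B)^c$, so at most one of $A\cap B$, $A\cup B$ splits it. A set lying in a corner is split by neither. This proves (1).

For (2), apply the same two remarks to a side of $C$. If $C$ is nested with both $A$ and $B$, then one side of $C$ does lie in a corner. Otherwise $C$ and $C^c$ would lie in a side of $A$ and a side of $B$, in some order, and these two sides would cover $\bd$, which is impossible for crossing cuts.
\end{proof}

\begin{definition}
A \emph{family} is a union of finitely many $F$-orbits of cuts that is closed under complement. A \emph{system} is a nested family that separates the points of $\bd$.
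\end{definition}

If $T$ is a vertex of the spine, viewed as a tree, then $\partial T$ is canonically identified with $\bd$, and the boundaries of the half-trees of $T$ form a system $\Sigma(T)$. Let $T_0$ be the Cayley tree of the fixed basis.

\begin{lemma}\label{l:finite}
\begin{enumerate}
\item For each $\epsilon>0$, all but finitely many members of a family have a side of diameter less than $\epsilon$.
\item A cut crosses only finitely many members of a family.
\item For each $k$, there are only finitely many $F$-orbits of cuts that cross at most $k$ members of $\Sigma(T_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Membership in a cut $C$ depends only on the first $r$ letters, for some $r$. If $g\in F$ has length $|g|\ge r$, then one side of $C$ contains no word that starts with the first $r$ letters of $g^{-1}$. The image of that side under $g$ has diameter at most $2^{r-|g|}$.

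(2) For a cut $A$, apply (1) with $\epsilon$ the distance from $A$ to $A^c$.

(3) Given a cut $A$, take a minimal finite subtree $S\subset T_0$ such that $A$ splits the boundary of no component of $T_0-S$. Every edge of $S$ defines a cut crossing $A$. Indeed, if $A$ did not split the boundary of one of its half-trees, we could remove from $S$ that edge and everything in that half-tree. So $S$ has at most $k$ edges. There are finitely many orbits of such subtrees, and each arises from finitely many $A$.
\end{proof}

\subsection{Marked Graphs as Systems}

The following dictionary is standard, and we include a proof for completeness.

\begin{lemma}\label{l:dictionary}
The map $T\mapsto\Sigma(T)$ is an $\Out(F)$-equivariant isomorphism from the poset of marked graphs to the poset of systems under inclusion.
\end{lemma}

\begin{proof}
Equivariance is clear. Since valences are at least $3$, one half-tree contains another exactly when the same is true of their boundaries. So $\Sigma(T)$ determines $T$, and inclusions of systems correspond to collapses. It remains to prove surjectivity.

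Let $\Sigma$ be a system. If $A\subset C\subset B$, then the sides of $C$ contain $A$ and $B^c$, so Lemma~\ref{l:finite}(1) leaves only finitely many $C\in\Sigma$ for given $A,B\in\Sigma$. Thus (F4) gives a tree $T$, on which $F$ acts with finitely many orbits of edges. Write $\hat A$ for the half-tree corresponding to $A\in\Sigma$.

Let $1\ne g\in F$ have attracting and repelling points $g^+,g^-\in\bd$. Choose $C\in\Sigma$ containing $g^+$ but not $g^-$. The sets $g^kC$ shrink to $g^+$, so $g^k\hat C\subsetneq\hat C$ for large $k$. Therefore $g$ is hyperbolic on $T$, and the half-trees $g^k\hat C$ shrink to its attracting end. In particular the action is free and cocompact, so $\partial T$ is identified with $\bd$. Moreover, for $A\in\Sigma$,
\[
g^+\in A\iff g^kC\subset A\text{ for large }k\iff g^+\in\partial\hat A .
\]
Attracting points are dense, so the clopen sets $A$ and $\partial\hat A$ are equal. Hence distinct half-trees have distinct nonempty boundaries, which excludes valences $1$ and $2$, and $\Sigma=\Sigma(T)$.
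\end{proof}

\subsection{Weights}

For a finitely generated $K<F$ with limit set $\partial K\subset\bd$ and a clopen set $A$, put
\[
w_K(A)=\#\{gK\in F/K : A\text{ splits }g\,\partial K\}.
\]
This depends only on the conjugacy class of $K$, and $w_{\Phi(K)}(\Phi A)=w_K(A)$ for $\Phi\in\Aut(F)$. If $A\in\Sigma(T)$ comes from an edge $e$, then $A$ splits $g\,\partial K$ exactly when $g^{-1}e\subset T_K$. So $w_K(A)$ is the number of edges of the Stallings graph over the image of $e$. Any clopen set is a finite union of members of $\Sigma(T_0)$, and a union splits a set only if one of its terms does, so $w_K$ is always finite.

From now on fix $x=(\alpha,\vec K)$. Let $E<\Aut(F)$ be the preimage of $\alpha(\G)$. It contains $F$ with finite index, so the $E$-translates of finitely many cuts and of their complements form a family. The \emph{weight} of a clopen set is
\[
w(A)=\sum_{s\in\G}\sum_{i=1}^N w_{\alpha(s)K_i}(A).
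\]
This function is $E$-invariant. It counts the sets split by $A$ in a certain list of subsets of $\bd$. We call these the \emph{limit sets}, and always count them with multiplicity. Clearly $w(A)=w(A^c)$, and Lemma~\ref{l:corners}(1) gives
\begin{equation}\label{e:sub}
w(A\cap B)+w(A^c\cap B^c)\le w(A)+w(B).
\end{equation}
By Lemma~\ref{l:dictionary}, \emph{$L_m(x)$ is the geometric realization of the poset of $E$-invariant systems all of whose members have weight at most $m$.}

\section{Proof of Theorem~\ref{t:contractible}}\label{s:proof}

The argument rests on two lemmas, which are proved in Section~\ref{s:lemmas}. Call a cut $B$ \emph{thin} if neither of its sides is a disjoint union of two cuts of weight less than $w(B)$.

\begin{lemma}\label{l:thin}
If some system has all its members of weight at most $m$, then $L_m(x)$ has a vertex $\Theta$ all of whose members are thin.
\end{lemma}

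Fix such a $\Theta$, and let $c(A)$ be the number of members of $\Theta$ that cross $A$. It is finite, $E$-invariant and equal to $c(A^c)$.

\begin{lemma}\label{l:surgery}
Let $\cF$ be an $E$-invariant family on which $c$ is not identically zero. Then some $A\in\cF$ has a partition into finitely many cuts, called pieces, with the following properties.
\begin{enumerate}
\item Every piece $D$ satisfies $w(D)\le w(A)$.
\item Every piece $D$ satisfies $c(D)<c(A)$.
\item Let $\cP$ be the family of $E$-translates of pieces and of their complements. If $\Sigma\subset\cF$ is an $E$-invariant system with $A\in\Sigma$, then $\Sigma\cup\cP$ is nested.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:contractible}]
By Lemma~\ref{l:thin}, $L_m(x)$ is nonempty. It suffices to show that the inclusion into $L_m(x)$ of any finite subposet $Y$ is null-homotopic. Let $\cF$ be the union of the systems in $Y$. For $k\ge1$, let $n_k$ be the number of $E$-orbits of cuts $A\in\cF$ with $c(A)=k$. We induct on the finitely supported sequence $(n_k)$, comparing two sequences at the largest index where they differ. This is a well-ordering.

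If all $n_k$ vanish, then $\Sigma\cup\Theta$ is a vertex of $L_m(x)$ for every $\Sigma\in Y$. By (F2), the inclusions $\Sigma\subset\Sigma\cup\Theta\supset\Theta$ give a null-homotopy.

Otherwise take $A$ and $\cP$ from Lemma~\ref{l:surgery}, and let $\cA$ be the set of $E$-translates of $A$ and $A^c$. For $\Sigma\in Y$, put $f(\Sigma)=h(\Sigma)=\Sigma$ if $A\notin\Sigma$, and
\[
f(\Sigma)=\Sigma\cup\cP,\qquad h(\Sigma)=(\Sigma-\cA)\cup\cP\qquad\text{if }A\in\Sigma .
\]
These are nested $E$-invariant families with all weights at most $m$. They separate points because $A$ is the union of its pieces, so they are vertices of $L_m(x)$. Both maps preserve order, since a system in $Y$ that omits $A$ is disjoint from $\cA$. As $\Sigma\subset f(\Sigma)\supset h(\Sigma)$, the inclusion of $Y$ is homotopic to $h$.

In passing from $Y$ to $h(Y)$, we remove the orbit of $A$ from $\cF$ and add only cuts with smaller values of $c$. By induction the inclusion of $h(Y)$ is null-homotopic, and therefore so is $h$.
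\end{proof}

\section{The Two Lemmas}\label{s:lemmas}

\subsection{A Thin System}

We break ties in the weight so that \eqref{e:sub} becomes strict for crossing cuts.

\begin{proof}[Proof of Lemma~\ref{l:thin}]
There are countably many cuts, so we can choose $E$-invariant families $\cF_0,\cF_1,\dots$ that together contain them all, with $\Sigma(T_0)\subset\cF_0$. Let $c_j(A)$ be the number of members of $\cF_j$ crossing $A$, and define the \emph{norm} of a cut by
\[
\|A\|=\big(w(A),c_0(A),c_1(A),\dots\big)\in\mathbb Z^{\mathbb N},
\]
ordered lexicographically. It is $E$-invariant, and $\|A\|=\|A^c\|$. The set of norms is well-ordered. Indeed, along a decreasing sequence the first two coordinates are eventually constant, and then only finitely many norms are possible by Lemma~\ref{l:finite}(3).

If $A$ and $B$ cross, then
\begin{equation}\label{e:strict}
\|A\cap B\|+\|A^c\cap B^c\|<\|A\|+\|B\|.
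\end{equation}
The weak inequality holds in each coordinate by Lemma~\ref{l:corners}. It is strict for $c_j$ when $A\in\cF_j$, because $A$ crosses $B$ but no corner.

Call a cut \emph{irreducible} if neither of its sides is a disjoint union of two cuts of smaller norm. Irreducible cuts are thin, and the set of them is invariant under $E$ and complementation.

We claim that this set is nested. Suppose that irreducible cuts $A$ and $B$ cross, and name their sides so that $A\cap B$ is a corner of largest norm. Each of $A,B$ is a disjoint union of two corners, so $\|A\cap B\|$ is at least $\|A\|$ and at least $\|B\|$. By \eqref{e:strict}, $\|A^c\cap B^c\|$ is smaller than both $\|A\|$ and $\|B\|$. Irreducibility, applied to the sides $A^c$ and $B^c$, now gives $\|A^c\cap B\|\ge\|A\|$ and $\|A\cap B^c\|\ge\|B\|$. This contradicts \eqref{e:strict} for the pair $A^c,B$, and proves the claim.

By induction on the norm, every cut is a finite Boolean combination of irreducible cuts of no greater norm, and hence of no greater weight. Express in this way one cut from each $F$-orbit in the given system. Let $\Theta$ consist of the $E$-translates of the finitely many irreducible cuts used and of their complements. This is a nested $E$-invariant family of thin cuts of weight at most $m$. It separates points because the given system does.
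\end{proof}

\subsection{Surgery}

Let $B$ be a cut. Say that a clopen set $A$ is \emph{light for $B$} if, among the limit sets split by $B$, no more lie in $A$ than in $A^c$. At least one of $A,A^c$ is light for $B$, and every clopen subset of a light set is light.

\begin{lemma}\label{l:light}
If $B$ is thin and $A$ is light for $B$, then $A\cap B$ and $A\cap B^c$ both have weight at most $w(A)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:light}
w(A\cap B)+w(A\cap B^c)\le w(A)+w(B).
\end{equation}
Consider the contribution of a limit set $\Lambda$ to the right side minus the left side. If $B$ does not split $\Lambda$, it is $0$. If $B$ splits $\Lambda$, it is $-1$ when $\Lambda\subset A$, it is $+1$ when $\Lambda\subset A^c$, and it is nonnegative when $A$ splits $\Lambda$. Since $A$ is light, the total is nonnegative.

Now suppose that $w(A\cap B)>w(A)$. Then $w(A\cap B^c)<w(B)$ by \eqref{e:light}, and $w(A^c\cap B^c)<w(B)$ by \eqref{e:sub}. These two sets partition $B^c$. Neither equals $B^c$, so both are cuts, contradicting thinness. The same argument applies with $B$ and $B^c$ exchanged.
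\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:surgery}]
Choose $B\in\Theta$ crossing some member of $\cF$. The members of $\cF$ that cross $B$ and are light for $B$ form a finite nonempty set. Let $A$ be one that is minimal under inclusion. Since lightness passes to subsets, no member of $\cF$ properly contained in $A$ crosses $B$.

Let $\cB=\{gB: g\in E,\ gA=A\}\subset\Theta$. By $E$-invariance, each $B'\in\cB$ has the same properties as $B$: the cut $A$ crosses $B'$ and is light for it, and no member of $\cF$ properly contained in $A$ crosses it. In particular $\cB$ is finite. Define the \emph{pieces} of $A$ to be the nonempty sets obtained by intersecting $A$ with one side of each member of $\cB$. They partition $A$, and the stabilizer of $A$ in $E$ permutes them.

Every member of $\cB$ splits $A^c$, and so splits $C^c$ for any cut $C\subset A$. If such a $C$ is nested with all members of $\cB$, then none of them splits $C$. Consequently:
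\begin{itemize}
\item[$(*)$] A member of $\Theta$ contained in $A$, or a member of $\cF$ properly contained in $A$, lies in a single piece.
\end{itemize}
Note also that a cut with a side lying in $A^c$ or in a single piece is nested with every piece.

\smallskip
(1) Intersect $A$ with the chosen sides one at a time. The sets obtained remain light for all members of $\cB$, so by Lemma~\ref{l:light} the weight never rises.

\smallskip
(2) If $C\in\Theta$ is nested with $A$, then a side of $C$ lies in $A^c$ or in $A$. By $(*)$, $C$ is nested with every piece. On the other hand, $B$ crosses $A$ and crosses no piece.

\smallskip
(3) Each $C\in\Sigma$ is nested with $A$, so it has a side contained in $A^c$ or properly contained in $A$. By $(*)$ it is nested with every piece. As $\Sigma$ is $E$-invariant, every member of $\Sigma$ is nested with every member of $\cP$.

It remains to compare the pieces of $A$ with their translates by some $g\in E$, which we call the pieces of $A'=gA$. The cuts $A$ and $A'$ belong to $\Sigma$, so they are nested. If they are equal or disjoint, any two of the pieces are equal or disjoint. If one properly contains the other, then by $(*)$ or its translate the smaller lies in a single piece of the larger, and again all the pieces are nested.

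In the remaining case $(A')^c\subsetneq A$ and $A^c\subsetneq A'$. By $(*)$ and its translate, there are pieces
\[
D=A\cap\bigcap_i B_i\ \supset\ (A')^c\qquad\text{and}\qquad D'=A'\cap\bigcap_j B'_j\ \supset\ A^c,
\]
where the $B_i\in\Theta$ cross $A$ and the $B'_j\in\Theta$ cross $A'$. Now $B_i$ splits $A^c\subset B'_j$, and $B'_j$ splits $(A')^c\subset B_i$. This exhibits three nonempty corners of $B_i$ and $B'_j$. Since $\Theta$ is nested, the fourth is empty, that is, $B_i\cup B'_j=\bd$. The unions $A\cup A'$, $A\cup B'_j$ and $B_i\cup A'$ also equal $\bd$. By distributivity $D\cup D'=\bd$, so $D^c$ and $(D')^c$ are disjoint. Every piece of $A$ has a side in $D^c$, and every piece of $A'$ has a side in $(D')^c$. Hence they are nested.
\end{proof}

This completes the proofs of Theorems~\ref{t:contractible} and~\ref{t:main}.

\end{document}
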